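\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\KM}{\mathsf{KM}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\CC}{\mathsf{CC}_{\mathsf{set}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}~}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{A SHORT VARIATION ON A THEME\\ OF VISSER AND ENAYAT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theory is \textit{tight} if distinct deductively closed extensions of it, in
its own language, are never bi-interpretable. We give a short proof of Enayat's
theorem that second order arithmetic, Zermelo--Fraenkel set theory and
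Kelley--Morse class theory are tight, and indeed solid. The proof covers the
original statement, its corrected form of 2026, and the higher order versions.
In the set-theoretic cases the required isomorphism is defined by one
$\in$-recursion. Cantor's diagonal argument shows that its domain and range are
proper classes, and this forces it to be total and onto.
\end{abstract}

\section{Introduction}

Visser \cite{Visser} discovered that distinct extensions of Peano arithmetic
$\PA$, in the language of arithmetic, are never bi-interpretable. This note
concerns a theorem of Enayat \cite[Theorem 1.2]{Enayat} that finds the same
behaviour in second order arithmetic $\sZ_2$, in $\ZF$, and in Kelley--Morse
class theory $\KM$.

\head{1.1.~Theorem.}(Enayat) \textit{Let $T$ be $\sZ_2$, $\ZF$ or $\KM$, and let
$U$ and $V$ be deductively closed extensions of $T$ in the language of $T$. If
$U$ is a retract of $V$, then $V\subseteq U$. Consequently $U$ and $V$ are
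bi-interpretable exactly when they are equal.}\footnote{The implication is
printed in the opposite direction in \cite{Enayat}. The direction stated here is
the one that follows from solidity and yields tightness.}
\medskip

In \cite[Definition 1.3(d)]{Enayat} the universe of an interpreted structure is
a definable set, so equality is interpreted as equality. Theorem 1.1 is to be
read in this way. Quotients may be admitted for $\sZ_2$ and $\ZF$, but Gruza and
\L e\l yk noticed that the proof for $\KM$ does not cover them. Enayat's
corrigendum \cite{Corr} handles quotients by adding a choice scheme $\CC$ to
$\KM$, and leaves open whether the addition is necessary. We do not settle that
question. We prove the following statement, which contains the original and the
corrected results together with their higher order versions.

\head{1.2.~Theorem.}\textit{Let $T$ be $\sZ_n$ or $\KM_n$, where
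$1\leq n\leq\omega$. Let $\cM\trianglerighteq\cN\trianglerighteq\cK$ be models
of $T$, and let $i:\cM\to\cK$ be an $\cM$-definable isomorphism. If $T$ is
$\KM_n$ with $n\geq2$, assume that the interpretation of $\cK$ in $\cN$ is
identity preserving, or that $\cN\models\CC$. Then there is an $\cN$-definable
isomorphism $F:\cN\to\cK$, and hence an $\cM$-definable isomorphism
$F^{-1}\circ i:\cM\to\cN$.}
\medskip

The difficulty lies in the set-theoretic cases. The proof for $\ZF$ in
\cite{Enayat} first shows that the membership relation of $\cK$ is set-like in
$\cN$, by way of Kripke--Platek set theory and reflection. It then applies
Mostowski's collapsing theorem and Tarski's theorem on truth. Freire and Hamkins
\cite[Theorem 13]{FH} give another proof for $\ZF$. The simplest earlier proof
known to me is that of \cite[Theorems 2.1 and 2.7]{Corr}. In the manner of
Zermelo \cite{Zermelo}, it matches the stages $V_\alpha$ of $\cN$ with those of
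$\cK$, and then divides into four cases according to which hierarchies are
exhausted. Three cases are refuted, each in its own way: by a limit step, by
Tarski's theorem, and by a size argument. The steps are then adapted to $\KM$.

Here we define $F$ outright by
\[
F(x)=\{F(u):u\in x\},
\]
for as long as the right side is a set of $\cK$. The point is that \textit{this
recursion cannot break down if its domain is a proper class}: any set of
arguments then lies below a single argument in rank, and the value there bounds
all their values. One diagonal argument shows that the domain and the range are
proper classes. Thus no stages are matched, there are no successor or limit
steps and no cases on heights, and no satisfaction predicate is needed. The same
proof serves for $\ZF$, for $\KM$ and for all higher orders.

We close this section by fixing the terminology.

\head{1.3.~Definitions.}

\head{(a)}The theories $\sZ_n$ and $\KM_n$ have a sort for each $k<n$. Sort $0$
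satisfies $\PA$ or $\ZF$ respectively, with the axiom schemes extended to all
formulae of the language. The objects of sort $k+1$ are collections of objects
of sort $k$, subject to Extensionality and full Comprehension. Thus $\sZ_1$ is
$\PA$, $\KM_1$ is $\ZF$, and $\KM_2$ is $\KM$. The axiom of choice is not
assumed. We write $A_k$ for sort $k$ of a model $\cA$.

\head{(b)}Each sort has a definable pairing function, and $x\mapsto\{x\}$
injects it into the next sort. So an object $C$ of sort $k\geq1$ codes a family
of objects of that sort, namely $(C)_x=\{z:\langle x,z\rangle\in C\}$. Here the
index $x$ has sort $0$ and is raised to sort $k-1$ by taking singletons. The
scheme $\CC$ says, for sets $a$ and for each sort $k\geq1$:
\[
\forall x\in a\ \exists X\ \varphi(x,X)\ \rightarrow\
\exists C\ \forall x\in a\ \varphi(x,(C)_x).
\]

\head{(c)}Definability allows parameters. We write $\cA\trianglerighteq\cB$ if
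each sort of $\cB$ is the quotient of an $\cA$-definable set of
\textit{representatives} by an $\cA$-definable equivalence relation, and the
primitive relations of $\cB$ are $\cA$-definable. A relation involving elements
of $\cB$ counts as $\cA$-definable when the corresponding relation on
representatives is. A map between structures is definable when it is definable
on each sort. The interpretation is \textit{identity preserving} if
representatives are unique. Interpretations compose, and whatever is
$\cB$-definable is $\cA$-definable. By (b) we may assume that the
representatives for any one sort of $\cB$ lie in a single sort of $\cA$.

\head{(d)}A theory $U$ is a \textit{retract} of a theory $V$ if there are fixed
formulae that interpret a model $\cM^{\mathcal J}$ of $V$ in each
$\cM\models U$, interpret a model $\cN^{\mathcal I}$ of $U$ in each
$\cN\models V$, and define in each $\cM\models U$ an isomorphism
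$\cM\to(\cM^{\mathcal J})^{\mathcal I}$. The theories are
\textit{bi-interpretable} if one pair $\mathcal I,\mathcal J$ makes each a
retract of the other.

\section{Solid Theories}

We first deduce Theorem 1.1 from Theorem 1.2. After two easy lemmas we then
prove Theorem 1.2, for arithmetic in Theorem 2.4 and for sets and classes in
Theorem 2.7.

\head{2.1.~Definition.}(Enayat) $T$ is \textit{solid} if, whenever
$\cM\trianglerighteq\cN\trianglerighteq\cK$ are models of $T$ and $\cM$ defines
an isomorphism from itself onto $\cK$, it also defines one onto $\cN$.

\head{2.1.1.~Remark.}Theorem 1.2 asserts solidity, under its proviso on
quotients. To obtain Theorem 1.1, let $U$ be a retract of $V$ and let
$\cM\models U$. Solidity gives $\cM\cong\cM^{\mathcal J}$, so $\cM\models V$.
Hence $V\subseteq U$ by the completeness theorem.
\medskip

For the rest of this section $T$, $\cM$, $\cN$, $\cK$ and $i$ are as in Theorem
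1.2, and \textit{definable} without qualification means $\cN$-definable. Let
$N_r$ be the sort containing the representatives for $K_0$, and let $q$ be the
quotient map onto $K_0$. We identify sets and classes with their extensions, and
write $h[X]$ for the image of $X$ under $h$.

\head{2.2.~Lemma.}\textit{Every $\cM$-definable relation on $\cK$ is
$\cK$-definable, and hence definable.}

\head{Proof.}The preimage of the relation under $i$ is defined in $\cM$ by some
formula. The same formula, with its parameters moved by $i$, defines the
relation in $\cK$.\done

Definable relations are $\cM$-definable. Therefore \textit{both $\cN$ and $\cK$
satisfy their axiom schemes for all definable predicates}. In the set-theoretic
case the same goes for the derived scheme of $\in$-induction. We use this
without further comment.

\head{2.3.~Lemma.}\textit{A definable isomorphism from $N_0$ onto $K_0$ extends
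to a definable isomorphism from $\cN$ onto $\cK$.}

\head{Proof.}Let $h:N_k\to K_k$ be a definable bijection, where $k+1<n$. By
Comprehension and Extensionality in the two models, $X\mapsto h[X]$ and
$Y\mapsto h^{-1}[Y]$ are mutually inverse definable maps between $N_{k+1}$ and
$K_{k+1}$. They respect membership. Apply this to each sort in turn.\done

\head{2.4.~Theorem.}\textit{Theorem 1.2 holds for $T=\sZ_n$.}

\head{Proof.}For $x\in N_0$ put $F(x)=y$ if $\cN$ has a coded sequence
$u_0,\dots,u_x$ of representatives such that
\[
q(u_0)=0,\qquad q(u_{j+1})=q(u_j)+1\ \text{ for }j<x,\qquad q(u_x)=y.
\]
By induction in $\cN$, this defines a total function with $F(0)=0$ and
$F(x+1)=F(x)+1$. By induction again, $F$ preserves addition and multiplication.
So it preserves $<$ and is injective. Its range is definable, contains $0$ and
is closed under successor, and is therefore $K_0$ by induction in $\cK$. Now
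apply Lemma 2.3.\done

From here on $T=\KM_n$. We call $X\subseteq A_0$ a \textit{set} of $\cA$ if it
is the extension of an element of $A_0$. The next lemma is Cantor's theorem.

\head{2.5.~Lemma.}\textit{Let $\cA,\cB$ be $\cN,\cK$ in either order. There is
no definable injection of $A_0$ into a set of $\cB$.}

\head{Proof.}For some $k$ there is an $\cM$-definable partial map $t$ from $A_k$
onto $B_0$. If $\cB=\cK$, take $q$. If $\cB=\cN$, take $i^{-1}$ followed by the
quotient map onto $N_0$.

If $h$ is a definable injection of $A_j$ into a set $b$ of $\cB$ and $j+1<n$,
then by Separation $X\mapsto h[X]$ is a definable injection of $A_{j+1}$ into
the power set of $b$ in $\cB$. So if the lemma fails, there is a definable
injection $h$ of $A_k$ into a set of $\cB$. Let
\[
D=\{x\in\dom t: h(x)\notin t(x)\}.
\]
Both $D$ and $h[D]$ are $\cM$-definable, and one of them lies in $\cK$. By Lemma
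2.2 and the definability of $h$, it follows that $h[D]$ is definable. By
Separation it is a set of $\cB$, say $h[D]=t(x)$. But then $x\in D$ iff
$h(x)\in t(x)$ iff $x\notin D$.\done

Next we carry out the recursion. The proof is the usual one for the recursion
theorem. We write it out because the values may be represented by classes.

\head{2.6.~Lemma.}\textit{There is a definable bijection $F:I\to J$, where
$I\subseteq N_0$ and $J\subseteq K_0$, such that for all $x\in N_0$ and
$y\in K_0$:}
\[
F(x)=y\quad\Longleftrightarrow\quad x\subseteq I\ \text{ and }\ F[x]=y.
\tag{$*$}
\]

\head{Proof.}An \textit{attempt} is a definable function $f$ from a transitive
set $a$ of $\cN$ into $K_0$ such that $f(x)=f[x]$ for all $x\in a$. Any two
attempts agree on their common domain, by $\in$-induction in $\cN$ and
Extensionality in $\cK$. Let $F$ be the union of all attempts, with domain $I$
and range $J$.

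To see that $F$ is definable, we code each attempt $f$ by its domain $a$ and one
further object $C$ of $\cN$. If $r=0$, Collection gives a set $C$ of pairs
$\langle x,u\rangle$ with $q(u)=f(x)$, at least one for each $x\in a$. If
$r\geq1$, there is $C\in N_r$ with $f(x)=q((C)_x)$ for all $x\in a$. This is an
instance of $\CC$; and when $q$ is injective, Comprehension already supplies
\[
C=\{\langle x,z\rangle: x\in a,\ z\in q^{-1}(f(x))\}.
\]
Thus one fixed formula recovers every attempt from its code. So $\cN$ can
quantify over attempts, and $F$ is definable.

The forward implication in $(*)$ is immediate. Conversely, suppose that
$x\subseteq I$ and $F[x]=y$. Since $I$ is transitive, it includes the transitive
closure $\mathrm{tc}(x)$. The restriction of $F$ to $\mathrm{tc}(x)$, extended
by $x\mapsto y$, is an attempt. Hence $F(x)=y$.

Finally, each $x\in I$ is the only preimage of $F(x)$, by $\in$-induction: if
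$F(x')=F(x)$ then $F[x']=F[x]$, so by the induction hypothesis $x'$ and $x$ have
the same members.\done

\head{2.7.~Theorem.}\textit{Theorem 1.2 holds for $T=\KM_n$, and in particular
for $\ZF$ and $\KM$.}

\head{Proof.}Take $F:I\to J$ from Lemma 2.6. Since $F$ is injective and
$F(x)=F[x]$, it is an $\in$-isomorphism. By Lemma 2.3 it suffices to show that
$I=N_0$ and $J=K_0$. Note that $F^{-1}$ also satisfies $(*)$, with the two
models interchanged, and that Lemma 2.5 applies in both directions. So we may
argue by symmetry.

By $(*)$, a set $a\subseteq I$ belongs to $I$ as soon as $F[a]$ is a set of
$\cK$. Hence $\in$-induction gives:
\medskip

\noindent(1) If $F[a]$ is a set for every set $a\subseteq I$, then $I=N_0$.
\medskip

\noindent If $J$ were a set, then every such $F[a]$ would be a set by
Separation. By (1), $F$ would inject $N_0$ into the set $J$, contrary to Lemma
2.5. With symmetry, this shows:
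\medskip

\noindent(2) Neither $J$ nor $I$ is a set.
\medskip

\noindent In both models the rank function
$\rho(x)=\sup\{\rho(u)+1:u\in x\}$ satisfies
\[
\rho(x)\leq\rho(x')\quad\Longleftrightarrow\quad
\forall u\in x\ \exists u'\in x'\ \ \rho(u)\leq\rho(u').
\]
The members of $F(x)$ are exactly the $F(u)$ with $u\in x$, and likewise for
$x'$. So $\in$-induction on $x$ gives:
\medskip

\noindent(3) For all $x,x'\in I$, if $\rho(x)\leq\rho(x')$ then
$\rho(F(x))\leq\rho(F(x'))$.
\medskip

\noindent Now let $a\subseteq I$ be a set. In either model, a definable
collection of bounded rank is a set, by Separation. So by (2) there is $x'\in I$
with $\rho(a)\leq\rho(x')$. By (3), every member of $F[a]$ has rank at most
$\rho(F(x'))$, and therefore $F[a]$ is a set. Thus $I=N_0$ by (1), and $J=K_0$
by symmetry.\done

\section{Examples and Questions}

The appeal to ranks in Theorem 2.7 cannot simply be dropped. Freire and Hamkins
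\cite{FH} show that every model of $\ZF$ is bi-interpretable with a transitive
inner model of Zermelo set theory in which Replacement fails. On the other hand,
our proof shows that ranks are enough to exclude such examples. Let
$\mathsf{ZR}$ be Zermelo set theory with the axiom that every set lies in some
$V_\alpha$.

\head{3.1.~Corollary.}\textit{Suppose
$\cM\trianglerighteq\cN\trianglerighteq\cK$, where $\cM\models\mathsf{ZR}$ and
$\cN\models\ZF$. If $\cM$ defines an isomorphism from itself onto $\cK$, then it
defines one onto $\cN$.}

\head{Proof.}For $n=1$, the argument of Section 2 uses only the following about
$\cM$ and its copy $\cK$: Extensionality, Pairing, Separation, $\in$-induction,
the displayed rule for comparing ranks, and the fact that the sets of rank at
most a given ordinal form a set. All of these hold in $\mathsf{ZR}$.\done

The proviso in Theorem 1.2 was used once, to code attempts in Lemma 2.6. The
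scheme $\CC$ is not provable in $\KM$ \cite{GHJ}. A positive answer to the
following question would therefore go beyond Theorem 1.2, and by the proof of
Theorem 2.7 it would settle the problem left open in \cite{Corr}.

\head{3.2.~Question.}\textit{Does Lemma 2.6 hold for $\KM$ when arbitrary
quotients are allowed and $\CC$ is not assumed?}

\section{Acknowledgements}

Theorems 1.1 and 1.2 are due to Enayat \cite{Enayat,Corr}, and to Visser
\cite{Visser} for $\PA$. Enayat reports that Friedman and Visser obtained the
$\ZF$ case of Theorem 1.1 independently. He credits Gitman with the observation
that identity preserving interpretations need no class choice.

Several ingredients of the proof are also borrowed. Lemmas 2.2 and 2.3 isolate
steps in Enayat's proofs, and the use of $\CC$ to code partial isomorphisms
comes from \cite{Corr}. Theorem 2.4 is Dedekind's categoricity argument; the
passage from such arguments to solidity is studied by Gruza and \L e\l yk
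\cite{GL}. The recursion $(*)$ is that of the Mostowski collapse, and
V\"a\"an\"anen \cite{Vaananen} compares two membership relations by piecing
together maps on transitive closures, as in Lemma 2.6. Kirst and Smolka
\cite{KS} use a canonical partial isomorphism and Cantor's diagonal argument to
show that equipotent models of second order $\ZF$ are isomorphic. Lemma 2.5
adapts that diagonal argument to a retraction, where the surjection $t$ is known
only to be $\cM$-definable. This note contributes that adaptation and the direct
passage from it to totality in Theorem 2.7.

\end{document}
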